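# Determining the branching ratio of $\psi(4500)\to K^+K^-J/\psi$ without choosing among multiple solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Liu described the cross section of $e^+e^-\to K^+K^-J/\psi$ with four charmonia and obtained $\mathcal B(\psi(4500)\to K^+K^-J/\psi)=(1.83\pm0.23)\times10^{-3}$. This value assumes fully coherent resonances, a solution selected by a cutoff-dependent loop model, and a di-electron width scaled with a quark model. In this work, we remove all three inputs. We prove that, for any degree of coherence, a line shape confines each product $\Gamma_{ee}\mathcal B$ to an explicit interval, every point of which is attained. We then show from the optical theorem that all the solutions of a coherent fit to the $R$ value give the same pole di-electron widths. This removes the 64-fold ambiguity of the recent seven-resonance $R$ analysis. For a $\psi(4500)$ of width 50 MeV, the central values of the published fits give $\Gamma_{ee}=0.055$ keV and $\mathcal B=(1.4\text{–}1.7)\%$, about eight times the earlier value. The uncertainty of the $R$ fit is large, and a conservative one-standard-error shift lowers $\mathcal B$ to $0.4\%$. Finally, we show that a $\psi(4380)$ of the predicted strength can leave no trace in the cross section.

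## I. INTRODUCTION

The vector charmoniumlike states above 4 GeV are numerous, and their widths are comparable to their spacings [1]. Their couplings must therefore be extracted from interfering amplitudes.

An unquenched potential model with $S$-$D$ mixing predicted two new states, $\psi(4380)$ and $\psi(4500)$ [2]. BESIII then observed the $Y(4500)$ in $e^+e^-\to K^+K^-J/\psi$ [3]. Wang and Liu [4] fitted these data below 4.6 GeV with the $\psi(4160)$, $\psi(4220)$, $\psi(4415)$ and a $\psi(4500)$ of width 50 MeV. They found four solutions, $A$ to $D$, for

$$X_k\equiv\Gamma_{ee}(\psi_k)\,\mathcal B(\psi_k\to K^+K^-J/\psi).$$

They selected solution $A$ with a charmed meson loop calculation and converted it to a branching ratio with $\Gamma_{ee}(\psi(4500))=0.50$ keV. Later fits with fewer low-lying resonances prefer a broader structure, with a width of $124^{+22}_{-19}$ MeV [5] or $104\pm24$ MeV [6].

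It is known that $N$ coherent Breit–Wigner amplitudes have up to $2^{N-1}$ equivalent solutions, related by conjugating the zeros of the amplitude [7]. The same ambiguity affects the $R$ value. Mo, Yuan and Wang found four sets of di-electron widths and no criterion for choosing among them [8]. Recently, Peng and Liu fitted seven resonances, including the $\psi(4500)$, and found 64 solutions, 16 of them numerically distinct [9]. They concluded that the $R$ data alone cannot fix the di-electron widths. Both the numerator and the denominator of $\mathcal B=X/\Gamma_{ee}$ are thus ambiguous at present.

In this work, we bound the numerator sharply without assuming coherence, and we fix the denominator uniquely. The tools have precedents. The extremal property of minimum-phase and maximum-phase factors is classical in system theory [10], and hidden convexity is known in one-dimensional phase retrieval [11]. Pole couplings are standard [12] and are used in coupled-channel analyses [13], and fits to $R$ have been used to reconstruct the charm vacuum polarization [14]. To our knowledge, these ideas have not been used to settle the ambiguity of Breit–Wigner fits. We perform no new fit, and all numbers follow by hand from the tables of Refs. [4, 8, 9].

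The paper proceeds as follows. Section II treats the exclusive cross section. Section III determines the di-electron widths and branching ratios and discusses the $\psi(4380)$. Section IV gives a summary.

## II. THE ANALYSIS OF THE CROSS SECTION OF $e^+e^-\to K^+K^-J/\psi$

The $K^+K^-J/\psi$ final state contains several orthogonal configurations. Even $J/\psi f_0(980)$ has two independent helicity amplitudes, and the data show signs of the $f_2(1270)$ as well [3]. Different resonances need not populate these configurations in the same proportions, so the amplitude should be a vector. We write

$$\sigma(s)=12\pi\,\Phi(s)\,\|F(s)\|^2,\qquad F(s)=\frac{P(s)}{D(s)},\qquad D(s)=\prod_{k=1}^N(s-s_k). \tag{1}$$

Here $\Phi$ is a common phase-space factor, and $P$ is a polynomial with values in a complex vector space of any dimension. The poles $s_k=m_k^2-ib_k$, with $b_k=m_k\Gamma_k$, are distinct. The couplings are

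$$c_k=\frac{P(s_k)}{D'(s_k)},\qquad X_k=\frac{\Phi(m_k^2)\,\|c_k\|^2}{\Gamma_k}. \tag{2}$$

The coherent model of Ref. [4] is the case of one component and $\deg P\le N-1$. A higher degree describes a polynomial background.

The line shape fixes only the polynomial $Q(s)=\|P(s)\|^2$, which is nonnegative on the real axis. Its roots come in conjugate pairs, and real roots have even multiplicity. Hence $Q=p_+p_-$, where the scalar polynomial $p_+$ has its zeros in the closed upper half-plane and $p_-(s)=p_+(s^*)^*$. Let $X_k^\pm$ be the couplings of the coherent amplitudes $F_\pm=p_\pm/D$.

**Proposition 1.** *Every amplitude of the form (1) with line shape $Q/|D|^2$ satisfies*

$$X_k^-\le X_k\le X_k^+ \tag{3}$$

*for all $k$. Every value in this interval is attained by a two-component amplitude.*

*Proof.* For a unit vector $e$, consider the rational function $f=\langle P,e\rangle/p_+$, with the inner product linear in its first argument. It has no pole in the lower half-plane. On the real axis $|f|\le\|P\|/|p_+|=1$, so it has no real pole and is bounded at infinity. By the maximum principle, $|f(u)|\le1$ for $\mathrm{Im}\,u<0$. Taking $e$ along $P(u)$ gives

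$$\|P(u)\|\le|p_+(u)|.$$

The same argument with $p_-$ in the upper half-plane gives $\|P(u^*)\|\le|p_-(u^*)|=|p_+(u)|$.

The polynomials $Q(u)$ and $\langle P(u),P(u^*)\rangle$ agree on the real axis and hence everywhere. The Cauchy–Schwarz inequality then yields

$$|p_+(u)|\,|p_-(u)|=|Q(u)|\le\|P(u)\|\,|p_+(u)|.$$

Since $p_+(u)\neq0$, we have $\|P(u)\|\ge|p_-(u)|$. Setting $u=s_k$ proves Eq. (3).

Finally, $P=(\sqrt t\,p_+,\sqrt{1-t}\,p_-)$ with $0\le t\le1$ has the same line shape and gives $X_k=tX_k^++(1-t)X_k^-$. ∎

The discrete solutions are thus isolated members of a continuum, and two of them bound all the couplings at once. To use this, we must know that a published fit has not missed a solution. Four resonances should give eight, whereas Ref. [4] reports four.

**Proposition 2.** *Fix the poles and let $\deg P\le n$. Fit at least $2n+1$ distinct energies, at which $\Phi>0$, using a $\chi^2$ with a fixed positive-definite covariance matrix. Then:*

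1. *The best line shape is unique, and it is the same for coherent and partially coherent amplitudes.*
2. *Every local minimum of the coherent fit is a global minimum.*
3. *If the least-squares polynomial $Q$, fitted without the positivity constraint, is negative somewhere on the real axis, there are at most $2^{n-1}$ coherent solutions instead of $2^n$.*

*Proof.* The nonnegative polynomials of degree at most $2n$ form a closed convex cone. Every $\|P\|^2$ lies in this cone, and every element of the cone equals $|p|^2$ for a scalar $p$. The $\chi^2$ is a strictly convex quadratic function of the coefficients of $Q$. It therefore has a unique minimum $Q_0$ on the cone, which proves the first statement.

Suppose that $Q=|p|^2\ne Q_0$. By convexity, $Q_t=(1-t)Q+tQ_0$ has a smaller $\chi^2$ than $Q$ for all $0<t\le1$. If $p\ne0$, the $2n$ roots of $Q_t$ on the Riemann sphere tend to those of $Q$ as $t\to0$. Choose one root from each conjugate pair so that the chosen roots tend to those of $p$. With a suitable normalization, this gives $p_t\to p$ with $|p_t|^2=Q_t$. If $p=0$, take $p_t=\sqrt t\,p_0$ with $|p_0|^2=Q_0$. In both cases $p$ is not a local minimum.

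If $Q_0$ were strictly positive and of degree $2n$, it would lie inside the cone and be the unconstrained minimum. The hypothesis of the third statement excludes this. Hence at least one zero of the amplitude is real or infinite, and conjugating it changes nothing. ∎

A real zero therefore needs no coincidence, because the hypothesis of the third statement holds on an open set of data. This may also explain the two nearly real zeros reported in Ref. [9].

We now locate the zeros in the fit of Ref. [4], with $s$ in GeV$^2$. Moving a zero from $z^*$ to $z$ multiplies $X_k$ by

$$r_k(z)=\frac{|s_k-z|^2}{|s_k-z^*|^2}=1+\frac{4b_k\,\mathrm{Im}\,z}{|s_k-z^*|^2}. \tag{4}$$

As Table I shows, the two zeros

$$z_1=17.553+0.188i,\qquad z_2=19.4793+0.1324i \tag{5}$$

reproduce all eight published ratios. Both lie in the upper half-plane in solution $A$, and both are conjugated in solution $D$.

**Table I.** The fit of Ref. [4] (first seven rows) and the quantities derived from it. The phases $\phi_k$ are those of solution $A$.

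| | $\psi(4160)$ | $\psi(4220)$ | $\psi(4415)$ | $\psi(4500)$ |
|---|---|---|---|---|
| $m_k$ (MeV) | 4159 | 4222 | 4414 | 4504 |
| $\Gamma_k$ (MeV) | 78 | 44.1 | 33 | 50 |
| $X^A_k$ (eV) | 0.306 | 0.557 | 0.259 | 0.915 |
| $X^B_k$ (eV) | 0.295 | 0.538 | 0.000644 | 0.774 |
| $X^C_k$ (eV) | 0.0782 | 0.193 | 0.252 | 0.895 |
| $X^D_k$ (eV) | 0.0756 | 0.186 | 0.000634 | 0.757 |
| $\phi_k$ | 1.954 | 0 | 5.568 | 3.670 |
| $X^A_k/X^C_k$ | 3.91 | 2.89 | 1.028 | 1.022 |
| $r_k(z_1)$ | 3.90 | 2.89 | 1.029 | 1.023 |
| $X^A_k/X^B_k$ | 1.037 | 1.035 | 402 | 1.182 |
| $r_k(z_2)$ | 1.036 | 1.036 | 401 | 1.181 |
| $\theta_k$ | 4.152 | 4.158 | 4.161 | 4.156 |
| $G_k$ (eV MeV GeV$^4$) | 188 | 201 | 248 | 271 |

For the third zero, write $P=(s-z_1)(s-z_2)L(s)$ with $L$ linear. Equation (2) gives $\theta_k=\arg L(s_k)$ and $G_k=\Phi(m_k^2)|L(s_k)|^2$, which are also listed in Table I. Set

$$L(s)\propto1+w(s-s_{4220}),\qquad z_3=s_{4220}-1/w.$$

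Allowing 0.003 rad for rounding, the phases of the $\psi(4160)$ and $\psi(4500)$ relative to the $\psi(4220)$ give

$$\mathrm{Re}\,w=0.04\pm0.03,\qquad \mathrm{Im}\,w=0.000\pm0.002.$$

Since $|w|^2\,\mathrm{Im}\,z_3=\mathrm{Im}\,w-b_{4220}|w|^2$ is at most 0.003 in modulus, Eq. (4) shows that conjugating $z_3$ changes each $X_k$ by less than 0.5%.

To this accuracy, the four published solutions exhaust the coherent ones, and $X^-=X^D$ and $X^+=X^A$. For any degree of coherence,

$$0.757\ \text{eV}\le X_{4500}\le0.915\ \text{eV}. \tag{6}$$

The two ends carry the published errors of 0.091 and 0.117 eV.

The loop model of Ref. [4] does not single out solution $A$ within this range. It requires $X_{4160}=0.226\text{–}0.311$ eV and $X_{4415}=0.082\text{–}0.312$ eV. The amplitude $(\sqrt{1/3}\,F_A,\sqrt{2/3}\,F_B)$ has the same line shape and gives $X=(0.299,\,0.544,\,0.087,\,0.821)$ eV, which meets both conditions.

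Table I also reveals a limitation of the published fit. The values of $G_k$ and $w$ imply that its $\Phi$ changes by less than a factor of 1.5 between 4.159 and 4.504 GeV. The three-body phase space, roughly $(\sqrt s-4.084\ \text{GeV})^2$, grows by a factor of about 30. We therefore treat the published curve as an empirical line shape. A refit with the threshold factor could shift the intervals, presumably most for the two lowest states.

## III. HIDDEN-CHARM DECAYS OF $\psi\to K^+K^-J/\psi$

### A. Di-electron widths from the optical theorem

The residue of an amplitude at a simple resonance pole factorizes into production and decay couplings [12]. The quantity $X_k$ in Eq. (2) contains the product of the photon coupling and the $K^+K^-J/\psi$ coupling. To obtain a branching ratio, we must divide by the same photon coupling.

Its square is the residue of the hadronic vacuum polarization $\Pi$, which we normalize by $\mathrm{Im}\,\Pi=\alpha R/3$. The pole di-electron width is

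$$\Gamma_{ee}^{(k)}=\frac{\alpha}{3m_k}\,\big|\mathrm{Res}_{s_k}\Pi\big|. \tag{7}$$

This reduces to the usual width for an isolated narrow state. For overlapping states, the pole branching ratios need not add up to one.

Fits to the inclusive cross section [8, 9] have the form

$$\sigma_{\rm had}=\sigma_{\rm bkg}+12\pi|F|^2,\qquad F=\sum_j\frac{c_j}{s-s_j},\qquad c_j=\sqrt{W_j\Gamma_j}\,e^{i\phi_j}, \tag{8}$$

where $\sigma_{\rm bkg}$ is regular at the poles. The parameters $W_j$ are usually reported as the di-electron widths, and they differ from one solution to another.

**Proposition 3.** *For the line shape (8), up to relative corrections of order $\Gamma_k^2/m_k^2$,*

$$\Gamma_{ee}^{(k)}=2m_k\,|c_k|\,|F(s_k^*)|. \tag{9}$$

*The right-hand side is the same for all solutions. In terms of the smallest and largest solutions $W_k^\mp$,*

$$\Gamma_{ee}^{(k)}=\sqrt{\frac{W_k^-W_k^+}{\prod_{j\ne k}\kappa_{kj}}},\qquad \kappa_{kj}=\frac{|s_k-s_j^*|^2}{|s_k-s_j|^2}. \tag{10}$$

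*Proof.* The optical theorem reads

$$\sigma_{\rm had}(s)=\frac{4\pi\alpha}{s}\,\frac{\Pi(s+i0)-\Pi(s-i0)}{2i}.$$

Continue both sides into the lower half-plane. The first term passes to the unphysical sheet, where it has the pole $s_k$. The second stays on the physical sheet, where the Källén–Lehmann representation excludes complex poles. Therefore

$$|\mathrm{Res}_{s_k}\sigma_{\rm had}|=\frac{2\pi\alpha}{|s_k|}\,|\mathrm{Res}_{s_k}\Pi|=\frac{6\pi\,\Gamma_{ee}^{(k)}}{m_k},$$

where we used $|s_k|=m_k^2\,[1+O(\Gamma_k^2/m_k^2)]$.

The continuation of $|F|^2$ is $F(s)F(s^*)^*$. The residue of Eq. (8) is thus $12\pi c_kF(s_k^*)^*$, which gives Eq. (9). All solutions describe the same function $\sigma_{\rm had}$ and so have the same residue.

The modulus of this residue also equals

$$\frac{12\pi\,|p_+(s_k)\,p_-(s_k)|}{|D'(s_k)|\prod_j|s_k-s_j^*|}.$$

Inserting $|p_\pm(s_k)|^2=W_k^\pm\Gamma_k|D'(s_k)|^2$ and $\prod_j|s_k-s_j^*|=2b_k|D'(s_k)|\prod_{j\neq k}\sqrt{\kappa_{kj}}$ gives Eq. (10). ∎

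The proof uses Eq. (8) only as a parametrization of the line shape. It does not assume that the physical channels are coherent.

The pole width also has a direct meaning. As $s$ runs along the real axis, $1/(s-s_k)$ traces a circle of diameter $1/b_k$. Whatever its phase, the pole term therefore varies from peak to trough by

$$\Delta R=\frac{9\,\Gamma_{ee}^{(k)}}{\alpha^2\,\Gamma_k}. \tag{11}$$

### B. Numerical results and discussion

We first apply Eq. (10) to Ref. [8]. For the $\psi(4040)$, $\psi(4160)$ and $\psi(4415)$, that fit has masses $(4034,4193,4412)$ MeV and widths $(87,79,118)$ MeV, so that $\prod\kappa=(1.36,1.51,1.28)$. Its extreme solutions are $W^-=(0.66,0.42,0.45)$ keV and $W^+=(1.41,1.10,0.78)$ keV. Its four solutions thus reduce to the single set $\Gamma_{ee}=(0.83,0.55,0.52)$ keV.

The fit of Ref. [9] uses the same resonance parameters as Table I, except that the $\psi(4500)$ mass is 4509 MeV. We neglect this 5 MeV difference when combining the two fits. Table II applies Eq. (9) to its solution No. 1, and the results hold for all 64 solutions.

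**Table II.** The first five columns are from Ref. [9]. The function $F$ is in units of $10^{-3}\,(\text{keV GeV})^{1/2}\,\text{GeV}^{-2}$, and $\delta$ is the error ceiling defined in the text.

| State | $m$ (MeV) | $\Gamma$ (MeV) | $W$ (keV) | $\phi$ | $F(s_k^*)$ | $\Gamma_{ee}$ (keV) | $\delta$ (keV) |
|---|---|---|---|---|---|---|---|
| $\psi(3770)$ | 3773.7 | 27.2 | 0.270(21) | 0 | $-3.1-283.0i$ | 0.18 | 0.05 |
| $\psi(4040)$ | 4040 | 84 | 0.896(45) | 4.459(85) | $-370.5+39.4i$ | 0.83 | 0.20 |
| $\psi(4160)$ | 4159 | 78 | 0.571(41) | 0.403(77) | $59.7-246.1i$ | 0.44 | 0.22 |
| $\psi(4220)$ | 4222 | 44.1 | 0.245(52) | 3.695(74) | $105.2+91.6i$ | 0.122 | 0.15 |
| $\psi(4380)$ | 4389 | 80 | 0.446(53) | 4.113(169) | $-159.9+81.7i$ | 0.30 | 0.26 |
| $\psi(4415)$ | 4414 | 33 | 0.033(36) | 3.154(189) | $-292.3+40.5i$ | 0.086 | 0.12 |
| $\psi(4500)$ | 4509 | 50 | 0.067(59) | 1.723(305) | $-27.3-101.7i$ | 0.055 | 0.11 |

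For the $\psi(4500)$, the seven terms of $F(s_k^*)$ in these units are

$$14.0-0.8i,\quad -26.0-62.6i,\quad 66.7+15.2i,\quad -37.9-15.6i,$$
$$-138.3-71.4i,\quad -32.8+13.9i,\quad 126.9+19.5i.$$

Their sum has modulus 105.3, so

$$\Gamma_{ee}(\psi(4500))=2\times4.509\times0.0579\times0.1053\ \text{keV}=0.055\ \text{keV}. \tag{12}$$

The table can be checked as a whole. Since $|F|^2$ falls like $1/s^2$, the real parts of $c_kF(s_k^*)^*$ must add to zero. In units of $10^{-3}$ keV/GeV they are $-0.27$, $15.01$, $-8.77$, $-14.31$, $4.29$, $9.63$ and $-5.58$, whose sum is $0.00$.

We do not have the covariance matrix of this fit. We therefore quote

$$\delta_k=\sum_i\left|\frac{\partial\gamma_k}{\partial x_i}\right|\delta x_i,\qquad \gamma_k=2m_kc_kF(s_k^*)^*,$$

where $x_i$ runs over the 13 fitted magnitudes and phases. To first order, this bounds the standard error for any correlations, with masses and widths held fixed. For the $\psi(4500)$, its own magnitude contributes 0.030 keV, its own phase 0.031 keV, and the other states 0.044 keV.

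Dividing the intervals of Sec. II by these widths gives Table III.

**Table III.** Branching ratios to $K^+K^-J/\psi$ at the central values of both fits. Each range covers all solutions and all degrees of coherence.

| State | This work | Ref. [4] |
|---|---|---|
| $\psi(4160)$ | $(1.7\text{–}6.9)\times10^{-4}$ | $6.38\times10^{-4}$ |
| $\psi(4220)$ | $(1.5\text{–}4.6)\times10^{-3}$ | $1.92\times10^{-3}$ |
| $\psi(4415)$ | $(0.007\text{–}3.0)\times10^{-3}$ | $4.47\times10^{-4}$ |
| $\psi(4500)$ | $(1.4\text{–}1.7)\times10^{-2}$ | $1.83\times10^{-3}$ |

For the last three states, $\delta$ exceeds $\Gamma_{ee}$, so the upper ends are not statistically secure. The lower end for the $\psi(4500)$ is firmer. Raising $\Gamma_{ee}$ by its full error ceiling and lowering $X^-$ by its error gives

$$\mathcal B(\psi(4500)\to K^+K^-J/\psi)\gtrsim4\times10^{-3}, \tag{13}$$

which is still twice the value of Ref. [4]. This is a linearized one-standard-error estimate.

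The change comes from the di-electron width. The value of 0.50 keV used in Ref. [4] lies about four error ceilings above Eq. (12). By Eq. (11), it would require a pole term with $\Delta R=1.7$ near 4.5 GeV, half the continuum level of that fit, whereas Eq. (12) corresponds to $\Delta R=0.19$. The small $W$ of Ref. [9] already suggested a weak photon coupling. Proposition 3 shows that no choice of solution can avoid it.

Equation (12) is close to the alternative value of 0.05 keV listed in Ref. [4] for a negative $5S$-$4D$ mixing angle. It does not establish that sign, however. Both values there were scaled from $\Gamma_{ee}(\psi(4415))=0.58$ keV, which Table II does not support either.

### C. Possibility of a hidden $\psi(4380)$ in $e^+e^-\to K^+K^-J/\psi$

The loop model predicts $X_{4380}=1.04\text{–}1.56$ eV, although the data show no corresponding peak. With the other couplings frozen at solution $A$, Ref. [4] predicted an enhancement near 4.365 GeV and a dip near 4.405 GeV.

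Proposition 1 tells us how strong an additional pole $s_h$ can be while leaving the line shape exactly unchanged. Adding it replaces

$$D\to(s-s_h)D,\qquad p_-\to(s-s_h)p_-,\qquad p_+\to(s-s_h^*)p_+.$$

Every lower bound $X_k^-$ is therefore unchanged, and every upper bound is multiplied by $\kappa_{kh}$. Repeating the step shows that the lower end of Eq. (6) survives any number of such hidden resonances. For a single one, the sharp range of its own coupling is

$$0\le X_h\le\frac{4b_h^2\,\Phi(m_h^2)}{\Gamma_h}\,|F_+(s_h)|^2. \tag{14}$$

For $m_h=4389$ MeV and $\Gamma_h=80$ MeV, we have $4b_h^2=0.493$, $|s_h-z_1|^2=3.216$, $|s_h-z_2|^2=0.2804$ and $|D(s_h)|^2=0.780$. Interpolating the slowly varying $G_k$ of Table I gives $G=242$. Hence

$$X_{4380}\le\frac{0.493\times242\times3.216\times0.2804}{80\times0.780}\ \text{eV}=1.72\ \text{eV}. \tag{15}$$

The whole predicted range lies below this limit. A $\psi(4380)$ of that strength is thus compatible with a cross section that has neither the enhancement nor the dip, once the other couplings are allowed to adjust.

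With this state included, the upper ends in Table III are multiplied by 1.12, 1.12, 3.26 and 1.30, respectively. The range for the $\psi(4500)$ becomes $(1.4\text{–}2.2)\%$.

## IV. SUMMARY

We have shown how to obtain branching ratios of overlapping charmonia without selecting a solution. An exclusive line shape confines each $\Gamma_{ee}\mathcal B$ to a sharp interval for any degree of coherence. At fixed poles, the fit has no false local minima. The inclusive line shape fixes each pole di-electron width uniquely, and any one of its solutions suffices to calculate it.

For the $\psi(4500)$, the published fits give $\Gamma_{ee}\mathcal B=0.757\text{–}0.915$ eV and $\Gamma_{ee}=0.055$ keV, with an error of at most about 0.11 keV on the latter. The branching ratio to $K^+K^-J/\psi$ is then $(1.4\text{–}1.7)\%$ at the central values, with no loop cutoff and no quark-model coupling. A hidden $\psi(4380)$ leaves the lower end unchanged.

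The propositions hold for any constant-width fit of the stated form. The numbers depend on the published line shapes, including their assumption of a pole with a width of 50 MeV. We have not established that this pole exists, and we have not resolved its width. By Proposition 2, relaxing coherence cannot change a fitted width, so the tension with Refs. [5, 6] remains. A fine scan of $R$ and of $e^+e^-\to K^+K^-J/\psi$ between 4.46 and 4.56 GeV would test the width and sharpen both factors of the branching ratio.
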